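\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\D}{\mathrm D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\aver}[1]{\langle #1\rangle}

\begin{document}

\title[A short convergence proof for the flow map method]
{A short convergence proof for the flow map method for whiskered tori in
quasi-periodic Hamiltonian systems}
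\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the \emph{a-posteriori} KAM theorem of
Fern\'andez-Mora, Haro and Mondelo for partially hyperbolic tori and their
rank one bundles in analytic Hamiltonian systems, autonomous or
quasi-periodically forced. The powers of the Diophantine constant and of the
loss of analyticity are those of the original theorem, and the constants are
given by closed formulas. The proof compares an approximate solution with its
image under the dynamics. The geometric identities that relate the two are
exact, so Lipschitz estimates control all the errors. The required
cancellations of averages come from a single conservation law on the space of
tori.
\end{abstract}

\maketitle

\section{Introduction}

A numerical computation produces a torus that is invariant only up to a small
error. Does a true invariant torus lie nearby? The question belongs to the
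theory of Kolmogorov, Arnold and Moser \cite{Kol54,Arn63,Mos62}, which Graff
\cite{Gra74} and Zehnder \cite{Zeh76} extended to partially hyperbolic, or
whiskered, tori. The theorems best suited to it are the \emph{a-posteriori}
ones, which take an approximate solution as input and make no reference to an
integrable system. With the parameterization method, such theorems were
obtained in \cite{LGJV05} for Lagrangian tori and in \cite{FLS09} for whiskered
tori of maps and autonomous flows, starting from a hyperbolic splitting.
Lagrangian tori under quasi-periodic forcing are treated in \cite{CHP25}. See
\cite{HCFLM16} for a general account and \cite{FHL17} for computer assisted
applications.

Haro and Mondelo \cite{HM21} lowered the dimension of the problem by computing
a torus invariant under a time-$T$ map, together with its stable bundle. The
method was carried over to quasi-periodic forcing in \cite{FHM24a}; see also
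the thesis \cite{Fer25}. An extension that computes the whiskers as well is
given in \cite{FHLM25}, where its convergence is left for future work. The
a-posteriori theorem for the torus and the bundle, with explicit constants, is
due to Fern\'andez-Mora, Haro and Mondelo \cite{FHM24b}. Their proof is the
only one of this statement that we know. It passes through ten lemmas on
approximate geometric properties and a lemma on averages taken from
\cite{FHM24a}, and it propagates fourteen conditions along the iteration.

In this work we prove the same theorem with five short lemmas in all. There are
three sources of simplification.
\begin{enumerate}
\item We compare an approximate solution $x$ with its image $x'$ under the
dynamics. The flow carries the tangent and stable directions of $x$
\emph{exactly} to those of $x'$, and $x'-x$ is the invariance error, up to a
shift and a scaling. One lemma based on this comparison gives all the
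approximate geometry we need.
\item The averaged actions and the averaged energy of a torus form a vector
that is conserved when the torus is moved by the flow. Its differential yields
both the zero average in the isotropy equation and the quadratically small
average in the Newton equation.
\item We never decouple the hyperbolic directions from the central ones. One
triangular system corrects both the torus and the bundle, and the unstable
bundle is recovered after the limit. The hypotheses are verified once, on a
ball that contains all the iterates.
\end{enumerate}

Several ingredients are not ours. Newton's method with an approximate inverse
goes back to Moser and Zehnder, see \cite{Zeh76}. Triangularization by an
adapted frame, and the use of a cohomological equation to prove approximate
isotropy, come from \cite{LGJV05}. The frame and the correction scheme are
those of \cite{HM21,FHM24a,FHM24b}, with the decoupling matrix set to zero; it
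is already remarked in \cite{FHM24b} that this matrix is optional. The two
facts on averages are known \cite{HM21,FHM24a,FHM24b}, and moment maps of
symplectic deformations are used for such cancellations in \cite{FHM24a}. We
derive both facts by Noether's argument for averaged actions of the kind
considered by Percival \cite{Per74}; for moment maps on spaces of maps see
\cite{Don99}. Our contribution is the shorter route through these ingredients.
The only non-elementary result we quote is R\"ussmann's estimate for the linear
difference equation.

Section \ref{sec:setting} fixes the setting and Section \ref{sec:tori} states
the theorem. Section \ref{sec:geometry} contains the geometry, Section
\ref{sec:corrections} the Newton step, and Section \ref{sec:proof} the
convergence.

\section{Setting}\label{sec:setting}

\subsection{Basic notation}
Fix $n\ge2$, $d=n-2$, $\ell\ge0$, $T>0$, $\omega\in\RR^d$ and
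$\hat\alpha\in\RR^\ell$, and put $\alpha=T\hat\alpha$. Points of
$\TT^{d+\ell}=\RR^{d+\ell}/\ZZ^{d+\ell}$ are written $(\theta,\vp)$. For a
function $f$ on this torus, $\aver f$ is its average and
\[
 f_+(\theta,\vp):=f(\theta+\omega,\vp+\alpha).
\]
If $F=F(z,\vp)$ or $F=F(z)$, and $K$ is a map on the torus, then $F(K)$ stands
for $(\theta,\vp)\mapsto F(K(\theta,\vp),\vp)$. Vectors are columns.

\subsection{Symplectic setting}
An open set $U\subset\RR^{2n}$ carries a real-analytic exact symplectic form,
with matrix $\Omega=\D a^\top-\D a$ for some $a:U\to\RR^{2n}$. It also carries
a compatible almost complex structure $J$, with symmetric metric $G$:
\[
 J^2=-I,\qquad J^\top\Omega J=\Omega,\qquad G=-\Omega J .
\]
A real-analytic Hamiltonian $H:U\times\TT^\ell\to\RR$ defines the system
\[
 \dot z=X(z,\vp):=\Omega(z)^{-1}\D_zH(z,\vp)^\top,\qquad \dot\vp=\hat\alpha,
\]
whose flow we write as $(\phi_t(z,\vp),\vp+t\hat\alpha)$. The flow preserves
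the symplectic form on the fibers and its own vector field:
\begin{equation}\label{eq:flow}
 \D_z\phi_T^\top\,\Omega(\phi_T)\,\D_z\phi_T=\Omega,\qquad
 \D_z\phi_T\,X+\D_\vp\phi_T\,\hat\alpha=X(\phi_T,\vp+\alpha).
\end{equation}

\subsection{Analytic setting}
Let $\TT_s$ be the complex strip of width $s$ around $\TT^{d+\ell}$. Let
$\cA_s$ be the space of scalar or matrix functions that are holomorphic on
$\TT_s$, continuous on its closure and real on $\TT^{d+\ell}$. We use two
norms,
\[
 \|F\|_s=\max_i\sum_j\sup_{\TT_s}|F_{ij}|,\qquad
 |F|_s=\sum_{i,j}\sup_{\TT_s}|F_{ij}| ,
\]
and drop the subscript for constant matrices. The theorem is stated in the
first norm, as in \cite{FHM24b}. The proof uses the second, which is
submultiplicative, additive over blocks, and invariant under transposition and
under $F\mapsto F_+$. If $F$ has $k$ rows, then $\|F\|_s\le|F|_s\le k\|F\|_s$.

Given $r,R>0$ and a real-analytic reference torus $K_*$ defined on $\TT_r$, let
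\[
 \tilde\cU=\{(z,\vp):\ \|z-K_*(\theta,\vp)\|<R
 \text{ for some $\theta$ with }(\theta,\vp)\in\TT_r\},
\]
and let $\cU$ be its projection to the variable $z$. The norm $\|\cdot\|$ is
defined on these domains in the same way. For a derivative, the sum in each row
also runs over the indices of differentiation.

\subsection{Cohomological equations}
We assume that $(\omega,\alpha)$ is Diophantine with constants $\gamma>0$ and
$\tau\ge d+\ell$, that is,
\[
 |k\cdot(\omega,\alpha)-p|\ge\gamma\Big(\sum\nolimits_i|k_i|\Big)^{-\tau}
 \qquad(k\in\ZZ^{d+\ell}\setminus\{0\},\ p\in\ZZ).
\]
Let $v\in\cA_s$. If $\nu,\mu$ are real and $|\nu|\ne|\mu|$, a geometric series
shows that
\begin{equation}\label{eq:nonsmall}
 \nu u-\mu u_+=v\quad\text{has a unique solution, and}\quad
 |u|_s\le\frac{|v|_s}{\big||\nu|-|\mu|\big|}.
\end{equation}
R\"ussmann's estimate \cite{Rus75}, in the form recalled in
\cite[Section 2.2]{FHL17}, states that for $0<h<s$
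\begin{equation}\label{eq:small}
 u-u_+=v-\aver v\quad\text{has a unique zero-average solution, and}\quad
 |u|_{s-h}\le\frac{c_R}{\gamma h^\tau}|v|_s .
\end{equation}
The constant $c_R$ is explicit and depends only on $\tau$ and $d+\ell$.

\section{Partially hyperbolic invariant tori}\label{sec:tori}

The unknown is a triple $x=(K,W,\la)$, where $K$ parameterizes a torus,
$W:\TT^{d+\ell}\to\RR^{2n}$ spans a line bundle over it, and $\la$ is real with
$0<|\la|<1$. We want the errors
\[
 E_K=\phi_T(K)-K_+,\qquad E_W=MW-\la W_+,\qquad\text{where }M=\D_z\phi_T(K),
\]
to vanish.

\subsection{Adapted frames}
To a triple we attach the matrices
\begin{gather*}
 \cX=X(K)-\D_\vp K\,\hat\alpha,\qquad V=(\D_\theta K\ \ \cX),\qquad
 L=(V\ \ W),\\
 B=(L^\top G(K)L)^{-1},\qquad N=J(K)LB,\qquad P=(L\ \ N).
\end{gather*}
Thus $V$ has $n-1$ columns and depends only on $K$, and $P$ is square. For a
matrix $F$ with $2n$ rows we write $F^\flat=F^\top\Omega(K)$. Put
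$\Omega_L=L^\flat L$. The definitions and the symmetry of $B$ give
\begin{equation}\label{eq:pairings}
 L^\flat N=-I,\qquad N^\flat L=I,\qquad N^\flat N=B\,\Omega_LB .
\end{equation}
Finally, let $\Lambda=\operatorname{diag}(I_{n-1},\la)$ and
\[
 S=N^\flat_+MN,\qquad
 \cT=\begin{pmatrix}\Lambda&S\\0&\Lambda^{-1}\end{pmatrix},\qquad
 P^\dagger=\begin{pmatrix}N^\flat\\-L^\flat\end{pmatrix}.
\]
The \emph{shear} $\cS$ is the upper left $(n-1)\times(n-1)$ block of $S$. Our
$N$, $P$, $S$ are the $\hat N$, $\hat P$, $\hat S$ of \cite{FHM24b}.

\subsection{The KAM theorem}

\begin{theorem}[Fern\'andez-Mora, Haro and Mondelo \cite{FHM24b}]\label{thm:KAM}
In the setting above, let $x_0=(K,W,\la)$ satisfy the following hypotheses.
\begin{itemize}
\item[$H_1$] The maps $a,\Omega,J,G$ extend holomorphically to $\cU$, and $H,X$
to $\tilde\cU$. The flow of the extended Hamiltonian system exists for
$t\in[0,T]$ and all initial conditions in $\tilde\cU$. On these domains,
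$\Omega,J,G,X,\D_z\phi_T$ and their first derivatives in $z$ have norm at most
$c_0$.
\item[$H_2$] For some $\rho\in(0,r)$ we have $K,\D K,W,B\in\cA_\rho$ and
$\|K-K_*\|_\rho<R$. There are constants $\sigma_F$, with $\sigma_\la<1$, such
that $\|F\|_\rho<\sigma_F$ for
\[
 F=\D_\theta K,\ (\D_\theta K)^\top,\ \D_\vp K,\ (\D_\vp K)^\top,\
 W,\ W^\top,\ N,\ N^\top,\ B,\ \la,\ \la^{-1}.
\]
\item[$H_3$] The matrix $\aver\cS$ is invertible and
$\|\aver\cS^{-1}\|<\sigma_\cS$.
\end{itemize}
Let $\sigma$ be the largest of $c_0$, the $\sigma_F$, $\sigma_\cS$ and
$(1-\sigma_\la)^{-1}$. Let $\beta\in(0,1]$ be a lower bound for the gaps in the
norm inequalities of $H_2$ and $H_3$. Given $\rho_\infty\in(0,\rho)$ and
$0<\delta<(\rho-\rho_\infty)/3$, put
\begin{gather*}
 m=2n\sigma(4+\|\hat\alpha\|),\qquad
 c=2^\tau\max\big\{1,\ c_R,\ \gamma\delta^\tau+(d+\ell)\gamma\delta^{\tau-1}\big\},\\
 \mathfrak C=\frac{16^\tau c^4m^{53}}{\beta},\qquad
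 \cE=\max\Big\{\frac{\|E_K\|_\rho}{\gamma^2\delta^{2\tau}},\ \|E_W\|_\rho\Big\}.
\end{gather*}
If
\begin{equation}\label{eq:HKAM}
 \frac{\mathfrak C}{\gamma^2\delta^{2\tau}}\,\cE<1,
\end{equation}
then there is a triple $(K_\infty,W_\infty,\la_\infty)$ with the following
properties.
\begin{itemize}
\item[i)] $K_\infty,W_\infty\in\cA_{\rho_\infty}$ and
$K_\infty(\TT_{\rho_\infty})\subset\cU$.
\item[ii)] It satisfies $H_2$ and $H_3$ on $\TT_{\rho_\infty}$, with the same
constants.
\item[iii)] Its two invariance errors vanish. In these parameterizations, the
dynamics is therefore the rotation by $(\omega,\alpha)$ on the torus and a
contraction of constant rate $|\la_\infty|$ on the bundle.
\item[iv)] It is close to $x_0$:
\begin{align*}
 \|K_\infty-K\|_{\rho_\infty}&\le c^2m^{16}\cE,&
 \|W_\infty-W\|_{\rho_\infty}&\le\frac{c^3m^{28}}{\gamma\delta^\tau}\cE,\\
 |\la_\infty-\la|&\le c^2m^{26}\cE,&
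 |\la_\infty^{-1}-\la^{-1}|&\le c^2m^{28}\cE.
\end{align*}
\end{itemize}
\end{theorem}

\begin{remark}
The convergence proof in \cite{FHM24b} takes $K_*=K$. That paper also assumes
bounds on $\D a$, $\D^2a$ and $\D_z^2H$, which we do not need. The real points
of the domains and trajectories in $H_1$ count as points of the phase space.
Identities proved on the real torus hold by analytic continuation on any strip
where both sides are defined. Autonomous systems are the case $\ell=0$.
\end{remark}

\begin{remark}
The constants depend on $\gamma$ and $\delta$ only through $c$, which stays
bounded as these tend to zero. To keep the formulas short, we bound all the
data by one number $m$. A computer assisted proof would keep the individual
norms in the estimates below, and we do not claim that our constants are
numerically as good as those tabulated in \cite{FHM24b}.
\end{remark}

\section{Geometric properties and their errors}\label{sec:geometry}

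From now on $x=(K,W,\la)$ denotes a variable triple and $x_0$ the one in the
theorem. Since $m\ge8n\ge16$, numerical factors up to $16$ can be absorbed in
one power of $m$. We measure triples with the norm
\[
 |x|_s=|K|_s+|\D K|_s+|W|_s+|\la| .
\]

\subsection{Control of the frames}
By the choice of $m$, a triple that satisfies $H_2$ and $H_3$ on $\TT_s$ obeys
\begin{equation}\label{eq:bounds}
\begin{gathered}
 |\Omega(K)|_s,\ |J(K)|_s,\ |G(K)|_s,\ |M|_s,\ |P|_s,\ |B|_s,\
 |\aver\cS^{-1}|,\ \frac1{|\la|},\ \frac1{1-|\la|}\ \le\ m,\\
 |P^\dagger|_s\le m^2,\qquad |S|_s\le m^4 .
\end{gathered}
\end{equation}
By $H_1$, the maps $\Omega(K)$, $J(K)$, $G(K)$, $X(K)$ and $M$ are
$m$-Lipschitz in $K$ on the convex set $\|K-K_*\|_s<R$. Apart from the term
$X(K)$, the matrix $L$ is linear in $(\D K,W)$. Hence, for two such triples $x$
and $x'$,
\begin{equation}\label{eq:lip}
 |L'-L|_s\le m|x'-x|_s,\quad
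 |L'^\flat-L^\flat|_s\le2m^2|x'-x|_s,\quad
 |\Omega_L'-\Omega_L|_s\le3m^3|x'-x|_s .
\end{equation}
A prime always marks an object attached to $x'$; for instance,
$L'^\flat=L'^\top\Omega(K')$. The blocks $V$, $V^\flat$ and $V^\flat V$ depend
only on $K$. For them, \eqref{eq:lip} holds with
$|K'-K|_s+|\D K'-\D K|_s$ in place of $|x'-x|_s$.

\begin{lemma}\label{lem:ball}
Let $\eta=\beta m^{-13}$ and $0<s\le\rho$. Every triple in the ball
\[
 \cB_s=\{x:\ K,\D K,W\in\cA_s,\ \la\in\RR,\ |x-x_0|_s\le\eta\}
\]
satisfies $H_2$ and $H_3$ on $\TT_s$, and hence \eqref{eq:bounds} and
\eqref{eq:lip}.
\end{lemma}

\begin{proof}
Move along the segment $x_0+t(x-x_0)$, $0\le t\le1$. As long as $H_2$ and $H_3$
hold, the product rule and the formula $\frac{d}{dt}F^{-1}=-F^{-1}\dot FF^{-1}$
bound the $t$-derivatives of
\[
 \la^{-1},\quad L,\quad B,\quad N,\quad S,\quad\aver\cS^{-1}
 \qquad\text{by}\qquad
 m^2\eta,\quad m\eta,\quad3m^5\eta,\quad4m^7\eta,\quad9m^{10}\eta,\quad
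 9m^{12}\eta,
\]
respectively, in the norm $|\cdot|_s$. So every quantity in $H_2$ and $H_3$
moves by at most $9m^{12}\eta<\beta$. The inverses and the strict inequalities
therefore persist at the end of any interval $[0,t)$ on which they hold. As
they are open conditions, they hold up to $t=1$.
\end{proof}

\subsection{A conservation law}
The \emph{image} of a triple $x$ is the triple $x'=(K',W',\la)$ defined by
\begin{equation}\label{eq:image}
 K'_+=\phi_T(K),\qquad \la W'_+=MW .
\end{equation}
Thus $(K'-K)_+=E_K$ and $\la(W'-W)_+=E_W$. For a smooth real torus $K$, define
$\cI(K)\in\RR^{d+1}$ by
\[
 \cI_j(K)=\aver{a(K)^\top\partial_{\theta_j}K}\quad(1\le j\le d),\qquad
 \cI_{d+1}(K)=\aver{H(K)-a(K)^\top\D_\vp K\,\hat\alpha}.
\]

\begin{lemma}\label{lem:actions}
For every smooth real torus $K$ in the phase space and every variation $v$,
\[
 \D\cI(K)v=-\aver{V^\flat v},\qquad \aver{V^\flat V}=0 .
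\]
If the flow of $K$ exists up to time $T$, then $\cI(K')=\cI(K)$.
\end{lemma}

\begin{proof}
Let $\partial$ be a derivative in a constant direction on the torus.
Integrating by parts, the variation of $\aver{a(K)^\top\partial K}$ is
\[
 \aver{v^\top(\D a^\top-\D a)(K)\,\partial K}=\aver{v^\top\Omega(K)\partial K}.
\]
The variation of $\aver{H(K)}$ is $\aver{v^\top\Omega(K)X(K)}$. Since $\Omega$
is skew-symmetric, the first formula follows.

The functional $\cI$ is invariant under translations of $\theta$. Taking
$v=\partial_{\theta_j}K$, we see that the first $d$ columns of
$\aver{V^\flat V}$ vanish. This matrix is skew-symmetric of order $d+1$, so it
is zero.

Finally, define $K_t$ by
$K_t(\theta,\vp+t\hat\alpha)=\phi_t(K(\theta,\vp),\vp)$. Then
$\partial_tK_t=X(K_t)-\D_\vp K_t\,\hat\alpha$, which is the last column of $V$
for the torus $K_t$. By the two formulas just proved, $\cI(K_t)$ is constant.
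It remains to note that $K'(\theta+\omega,\vp)=K_T(\theta,\vp)$.
\end{proof}

\subsection{Approximate reducibility}
Until the end of Section \ref{sec:corrections} we fix numbers
$0<3h<s\le\rho$ and
\begin{equation}\label{eq:q}
 q\ge\max\Big\{1+\frac{d+\ell}{h},\ \frac{c_R}{\gamma h^\tau}\Big\}.
\end{equation}
A loss $h$ of analyticity then costs a factor $q$, both in \eqref{eq:small} and
in the Cauchy estimate $|f|_{s-h}+|\D f|_{s-h}\le q|f|_s$. We also fix
$x\in\cB_s$, put
\[
 \eps=q^2|E_K|_s+|E_W|_s,
\]
and assume that
\begin{equation}\label{eq:standing}
 |x-x_0|_s\le\eta/2,\qquad m^{16}\eps\le\eta .
\end{equation}

\begin{lemma}\label{lem:geometry}
The matrices $Q=I-PP^\dagger$ and $Z=MP-P_+\cT$ and the error $E_K$ satisfy
\[
 |Q|_{s-2h}\le m^{11}\eps,\qquad |Z|_{s-2h}\le2m^{13}\eps,\qquad
 |\aver{V^\flat_+E_K}|\le m^2\eps^2 .
\]
\end{lemma}

\begin{proof}
The image $x'$ satisfies
\[
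 |K'-K|_{s-h}+|\D K'-\D K|_{s-h}\le q|E_K|_s,\qquad
 |x'-x|_{s-h}\le m\eps\le\eta/2 .
\]
So the segment from $x$ to $x'$ lies in $\cB_{s-h}$, and \eqref{eq:lip} applies
on it. Differentiating $K'_+=\phi_T(K)$ gives
\[
 \D_\theta K'_+=M\D_\theta K,\qquad
 \D_\vp K'_+=M\D_\vp K+(\D_\vp\phi_T)(K).
\]
The second identity in \eqref{eq:flow} then gives $M\cX=\cX'_+$. Together with
\eqref{eq:image} and the first identity in \eqref{eq:flow}, this yields the
exact relations
\begin{equation}\label{eq:exact}
 ML=L'_+\Lambda,\qquad L^\flat=\Lambda L'^\flat_+M,\qquad
 \Omega_L=\Lambda(\Omega'_L)_+\Lambda .
\end{equation}

\emph{The matrix $Q$.} The blocks of $\Omega_L$ are $u=V^\flat V$,
$w=V^\flat W$, $-w^\top$ and $W^\flat W=0$. The last relation in
\eqref{eq:exact} gives
\[
 u-u_+=(u'-u)_+,\qquad w-\la w_+=\la(w'-w)_+ .
\]
On $\TT_{s-h}$, the right-hand sides are bounded by $3m^3q|E_K|_s$ and
$3m^4\eps$. Moreover $\aver u=0$ by Lemma \ref{lem:actions}. Applying
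\eqref{eq:small} to $u$ and \eqref{eq:nonsmall} to $w$, we obtain
\[
 |\Omega_L|_{s-2h}\le3m^3\eps+2\cdot3m^5\eps\le7m^5\eps .
\]
By \eqref{eq:pairings},
\[
 P^\dagger P=I+Y,\qquad
 Y=\begin{pmatrix}0&B\,\Omega_LB\\-\Omega_L&0\end{pmatrix},\qquad
 |Y|_{s-2h}\le8m^7\eps\le\tfrac12 .
\]
Hence the square matrix $P$ is invertible, and $P^{-1}=(I+Y)^{-1}P^\dagger$ has
norm at most $2m^2$. Since $Q=-PYP^{-1}$, we get
$|Q|_{s-2h}\le16m^{10}\eps\le m^{11}\eps$.

\emph{The matrix $Z$.} Multiply $I=(Q+LN^\flat-NL^\flat)_+$ on the right by
$MN$. By \eqref{eq:exact} and \eqref{eq:pairings} we have
$L'^\flat_+MN=-\Lambda^{-1}$. Therefore the two block columns of $Z$ are
\[
 ML-L_+\Lambda=(L'-L)_+\Lambda,\qquad
 MN-L_+S-N_+\Lambda^{-1}=\big(Q+N(L'^\flat-L^\flat)\big)_+MN .
\]
Their norms are at most $m^2\eps$ and $(m^{13}+2m^6)\eps$.

\emph{The average.} Let $V^\flat_t$ be the matrix $V^\flat$ of the torus
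$K+t(K'-K)$. By Lemma \ref{lem:actions},
\[
 0=\cI(K)-\cI(K')=\int_0^1\aver{V^\flat_t(K'-K)}\,dt .
\]
Since $|V^\flat_t-V^\flat|_{s-h}\le2m^2tq|E_K|_s$, it follows that
\[
 |\aver{V^\flat_+E_K}|=|\aver{V^\flat(K'-K)}|\le m^2q|E_K|_s^2\le m^2\eps^2 .
 \qedhere
\]
\end{proof}

\section{Torus and bundle corrections}\label{sec:corrections}

Both corrections come from an equation of the form $M\Delta-\mu\Delta_++f=0$,
with $\mu=1$ for the torus and $\mu=\la$ for the bundle. Write $\Delta=P\xi$
and $g=P^\dagger_+f$. The definitions of $Q$ and $Z$ give the identity
\begin{equation}\label{eq:residual}
 M\Delta-\mu\Delta_++f=P_+(\cT\xi-\mu\xi_++g)+Z\xi+Q_+f .
\end{equation}
Split $\xi=(\xi^L,\xi^N)$ and $g=(g^L,g^N)$ into halves of length $n$. The
expression in parentheses vanishes when
\begin{align}
 \Lambda^{-1}\xi^N-\mu\xi^N_+&=-g^N,\label{eq:N}\\
 \Lambda\xi^L-\mu\xi^L_+&=-(g^L+S\xi^N).\label{eq:L}
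\end{align}
Each component is a scalar equation $\nu u-\mu u_+=v$ with
$\nu\in\{1,\la,\la^{-1}\}$. If $\nu\ne\mu$, then
$\big||\nu|-|\mu|\big|\ge1-|\la|$, and \eqref{eq:nonsmall} solves it at the cost
of a factor $m$. If $\nu=\mu$, we call it \emph{resonant}. In that case
\eqref{eq:small} solves it, with $v-\aver v$ in place of $v$, at the cost of a
factor $mq$ and a loss $h$ of analyticity.

\subsection{The correction of the torus}

\begin{lemma}\label{lem:torus}
There is $\bar K=K+\Delta K$, with $\Delta K\in\cA_{s-2h}$, such that
\[
 |\Delta K|_{s-2h}\le m^{15}\eps,\qquad
 |\phi_T(\bar K)-\bar K_+|_{s-2h}\le m^{31}\eps^2 .
\]
\end{lemma}

\begin{proof}
Take $\mu=1$ and $f=E_K$, so that $|g|_s\le m^2|E_K|_s$. In both \eqref{eq:N}
and \eqref{eq:L}, the first $n-1$ components are resonant. Let $\pi$ be the
projection onto these components.

Solve \eqref{eq:N} after removing the average
$\pi\aver{g^N}=-\aver{V^\flat_+E_K}$. The solution $\zeta$ satisfies
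$|\zeta|_{s-h}\le m^3q|E_K|_s$. We may add a constant to its resonant
components, and we choose
\[
 \xi^N=\zeta+(\kappa,0),\qquad
 \kappa=-\aver\cS^{-1}\pi\aver{g^L+S\zeta}.
\]
Then $\pi\aver{g^L+S\xi^N}=0$, so \eqref{eq:L} can be solved exactly. From
\eqref{eq:bounds} we get, in turn,
\[
 |\kappa|\le2m^8q|E_K|_s,\qquad |\xi^N|_{s-h}\le3m^8q|E_K|_s,\qquad
 |\xi^L|_{s-2h}\le4m^{13}q^2|E_K|_s .
\]
Thus $|\xi|_{s-2h}\le5m^{13}\eps$, and $\Delta K=P\xi$ has the stated bound. By
\eqref{eq:standing}, the segment from $K$ to $\bar K$ stays within $\eta<\beta$
of the initial torus, and hence in the domain of $H_1$.

The new error is $M\Delta K-\Delta K_++E_K$ plus a Taylor remainder of norm at
most $\frac m2|\Delta K|_{s-2h}^2$. In \eqref{eq:residual}, only the removed
average is left inside the parentheses. By Lemma \ref{lem:geometry}, the new
error is therefore at most
\[
 \big(m^3+10m^{26}+m^{11}+\tfrac12m^{31}\big)\eps^2\le m^{31}\eps^2 .\qedhere
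\]
\end{proof}

\subsection{The correction of the bundle}
Let $\bar M=\D_z\phi_T(\bar K)$, so that $|\bar M-M|_{s-2h}\le m^{16}\eps$.

\begin{lemma}\label{lem:bundle}
There are $\bar W=W+\Delta W$ and $\bar\la=\la+\Delta\la$, with
$\Delta W\in\cA_{s-3h}$ and $\Delta\la\in\RR$, such that
\[
 |\Delta W|_{s-3h}\le4m^{26}q\eps,\qquad |\Delta\la|\le3m^{24}\eps,\qquad
 |\bar M\bar W-\bar\la\bar W_+|_{s-3h}\le m^{51}q\eps^2 .
\]
\end{lemma}

\begin{proof}
Take $\mu=\la$ and $f=\bar MW-\la W_+=E_W+(\bar M-M)W$. Then
$|f|_{s-2h}\le2m^{17}\eps$ and $|g|_{s-2h}\le2m^{19}\eps$. Equation
\eqref{eq:N} has no resonant component, so
\[
 |\xi^N|_{s-2h}\le2m^{20}\eps,\qquad |g^L+S\xi^N|_{s-2h}\le3m^{24}\eps .
\]
In \eqref{eq:L} only the last component is resonant. Let $\Delta\la$ be the
average of the last component of $g^L+S\xi^N$, and solve \eqref{eq:L} with this
average removed. Then $|\xi|_{s-3h}\le4m^{25}q\eps$, which gives the bound on
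$\Delta W=P\xi$.

The $n$-th column of $P$ is $W$, so the first term on the right of
\eqref{eq:residual} equals $\Delta\la\,W_+$. Consequently
\[
 \bar M\bar W-\bar\la\bar W_+
 =Z\xi+Q_+f+(\bar M-M)\Delta W-\Delta\la\,\Delta W_+ .
\]
Its norm is at most
$(8m^{38}+2m^{28}+4m^{42}+12m^{50})q\eps^2\le m^{51}q\eps^2$.
\end{proof}

Applying the Cauchy estimate to $\Delta K$, we see that the new triple
$\bar x=(\bar K,\bar W,\bar\la)$ satisfies
\begin{equation}\label{eq:move}
 |\bar x-x|_{s-3h}\le(m^{15}+4m^{26}+3m^{24})q\eps\le m^{27}q\eps .
\end{equation}

\section{Proof of the KAM theorem}\label{sec:proof}

\subsection{The iteration}
Set
\[
 h_j=2^{-j-1}\delta,\qquad s_0=\rho,\qquad s_{j+1}=s_j-3h_j,\qquad
 q_j=\frac{2^{\tau j}c}{\gamma\delta^\tau}.
\]
Then $s_j>\rho-3\delta>\rho_\infty$. By the choice of $c$, the pair $(h_j,q_j)$
satisfies \eqref{eq:q}; here we use that $\tau\ge1$ unless $d+\ell=0$. Starting
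from $x_0$, let $x_{j+1}$ be the triple obtained from $x_j$ by Lemmas
\ref{lem:torus} and \ref{lem:bundle} with parameters $(s_j,h_j,q_j)$. Let
$\eps_j$ be the corresponding value of $\eps$, and put $t_j=q_j^2\eps_j$.
Comparing the two norms and using \eqref{eq:HKAM}, we find
\begin{equation}\label{eq:start}
 \eps_0\le4nc^2\cE\le\tfrac12mc^2\cE,\qquad 16^\tau m^{52}t_0<\beta\le1 .
\end{equation}

We show by induction that $x_j$ is defined and $t_j\le2^{-j}t_0$. Suppose this
holds up to the index $j$. Since $q_i\ge q_0\ge1$, we have for $i\le j$
\begin{equation}\label{eq:decay}
 \eps_i\le2^{-i}\eps_0,\qquad q_i\eps_i\le2^{-i}q_0\eps_0\le2^{-i}t_0 .
\end{equation}
By \eqref{eq:move} and \eqref{eq:start},
\[
 |x_j-x_0|_{s_j}\le2m^{27}t_0\le\eta/2,\qquad
 m^{16}\eps_j\le m^{16}t_0\le\eta .
\]
This is \eqref{eq:standing}, so $x_{j+1}$ is defined. The two lemmas give
$\eps_{j+1}\le(m^{31}q_{j+1}^2+m^{51}q_j)\eps_j^2\le2m^{51}q_{j+1}^2\eps_j^2$,
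and hence
\[
 t_{j+1}\le2\cdot16^\tau m^{51}t_j^2\le t_j/2 .
\]
This closes the induction.

\subsection{The limit}
By \eqref{eq:move} and \eqref{eq:decay}, the sequence $x_j$ converges in the
norm $|\cdot|_{\rho_\infty}$ to a triple $x_\infty$ with
$|x_\infty-x_0|_{\rho_\infty}\le\eta/2$. Lemma \ref{lem:ball} gives i) and ii).
Since $\eps_j\to0$, the errors of $x_\infty$ vanish, which is iii). Finally,
\[
 \sum_j\eps_j\le mc^2\cE,\qquad
 \sum_jq_j\eps_j\le\frac{mc^3}{\gamma\delta^\tau}\cE .
\]
Summing the bounds on $\Delta K$, $\Delta W$ and $\Delta\la$ gives the first
three estimates in iv). The fourth follows from the third, because
$|\la_\infty^{-1}-\la_0^{-1}|\le m^2|\la_\infty-\la_0|$, where $\la_0$ is the
initial rate. \qed

\begin{remark}
The unstable bundle, which \cite{FHM24b} carries through the iteration, can be
read off at the limit. For $x=x_\infty$, Lemma \ref{lem:geometry} applies with
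$\eps=0$. By analytic continuation, $PP^\dagger=I$ and $MP=P_+\cT$ on
$\TT_{\rho_\infty}$. Let $e_n$ be the last basis vector of $\RR^n$, and use
\eqref{eq:nonsmall} to solve $\Lambda y-\la^{-1}y_+=-Se_n$. Then
$\widetilde W=Ly+Ne_n\in\cA_{\rho_\infty}$ vanishes nowhere and satisfies
$M\widetilde W=\la^{-1}\widetilde W_+$.
\end{remark}

\end{document}
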